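\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[mathscr]{euscript}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{crl}{Corollary}
\newtheorem{cnj}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cr}{cr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rop}{rop}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\title{The Smallest Knot with Given Finite Type Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every $n$, we give an asymptotic formula for the least crossing number of a knot with prescribed finite type invariants of order at most $n$. The answer is twice a norm built from weight systems. The same norm gives the least order of a signed chord diagram with these invariants and, up to constant factors, the least stick number and the least ropelength. We deduce which values the invariants of order at most $n$ take jointly on knots with $c$ crossings, outside a thin boundary layer, and we count these values asymptotically.
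\end{abstract}

\section{Introduction}

The fundamental theorem of finite type invariants tells us which invariants exist. Hugelmeyer \cite{Hug} showed that every knot comes from a signed chord diagram, and that finite type invariants are weighted counts of its subdiagrams (see also \cite{MP}). This paper is about the inverse problem. If the values of all invariants of order at most $n$ are prescribed, how large must the knot be?

Our main result, Theorem \ref{main}, solves this problem asymptotically, with the exact leading term, for every $n$. From the weight systems of order at most $n$ we construct a homogeneous norm $N$ on the space of values. The least order of a signed chord diagram with the prescribed invariants is asymptotic to $N$, and the least crossing number is asymptotic to $2N$. The invariants are matched exactly, including those with values in finite groups.

The closest earlier results are inequalities. Bar-Natan \cite{BN} proved the conjecture of Lin and Wang \cite{LW} that an invariant of order $d$ is $O(c^d)$ on knots with $c$ crossings, and Polyak and Viro \cite{PV} found the sharp bound in order two. Willerton \cite{Wil} plotted the pairs $(v_2,v_3)$ for knots of a given crossing number and found a fish-shaped region. Describing the rescaled pairs is a problem of Okuda \cite[Chapter 2]{Oht}. Corollaries \ref{range} and \ref{count} give the limiting region in every order, show that the lattice points away from its boundary are all attained, and count them.

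The lower bound comes from our second result, Theorem \ref{formula}. It says that on any knot diagram, a finite type invariant is approximated by the signed sum of its weight system over sets of crossings. In order two this follows from work of Lin and Wang \cite{LW}, Polyak \cite{Pol}, and Chang and Erickson \cite{CE}. Our last result, Theorem \ref{rope}, shows that the least stick number and ropelength are comparable to $N^{1/2}$ and $N^{3/4}$.

All of these statements concern a fixed order $n$. They do not decide whether finite type invariants of unbounded order separate knots.

\section{The Construction}

Knots are oriented. We use the standard language of singular knots, chord diagrams and symbols \cite{CDM}.

\begin{dfn}
A signed chord diagram is a chord diagram $D$ with a sign $\e_j=\pm1$ on each chord $j$. Its geometric realization $\Gamma(D)$ is obtained by cutting the circle open, replacing the chords by bands stacked in the order of their left endpoints, and replacing each band by a clasp of the given sign. Every knot arises in this way \cite[Corollary 1]{Hug}. We write $A(K)$ for the least order of a signed chord diagram which realizes $K$, and $\Cr(K)$ for the crossing number.
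\end{dfn}

Placing two diagrams side by side gives $\Gamma(D\# D')=\Gamma(D)\#\Gamma(D')$. Now suppose that $D$ has order $m$, and let $D^\ell$ be obtained by replacing each chord with $\ell$ adjacent parallel copies of the same sign. The $\ell$ clasps over one chord merge into a single band with a twist region of $2\ell$ crossings. Two such bands meet in at most four crossings, so
\begin{equation}\label{twist}
\Cr(\Gamma(D^\ell))\le 2m\ell+2m^2.
\end{equation}

\begin{dfn}
Two knots are $n$-equivalent if every invariant of order at most $n$, with values in any abelian group, agrees on them. We write $\Cr_n(K)$ and $A_n(K)$ for the least values of $\Cr$ and $A$ on the $n$-equivalence class of $K$.
\end{dfn}

Thus $\Cr_n(K)$ is the best lower bound for the crossing number which can be deduced from the invariants of order at most $n$.

By a theorem of Goussarov \cite{Gou,Hab}, the $n$-equivalence classes form a finitely generated abelian group $\G_n$ under connected sum, and the class of a knot in $\G_n$ is itself an invariant of order at most $n$. The map $\G_d\to\G_{d-1}$ is onto, so $\Hom(\G_{d-1},\Z)$ is a direct summand of $\Hom(\G_d,\Z)$.

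From now on we fix $n\ge2$. Choose a basis $u_1,\dots,u_r$ of $\Hom(\G_n,\Z)$ and integers $2\le d_i\le n$ so that, for each $d\le n$, the $u_i$ with $d_i\le d$ form a basis of $\Hom(\G_d,\Z)$. Then $u_i$ is an additive invariant of order $d_i$, and we denote its symbol by $w_i$. The map
$$u=(u_1,\dots,u_r):\G_n\to\Z^r$$
is onto, and its kernel is the finite torsion subgroup $T$ of $\G_n$. For $y\in\R^r$ and $\lambda\ge0$, put
$$\delta_\lambda y=(\lambda^{d_1}y_1,\dots,\lambda^{d_r}y_r),\qquad h(y)=\max_i|y_i|^{1/d_i}.$$
Unless we say otherwise, the constants $C$ and those implied by $O(\cdot)$ depend only on the invariants under discussion.

\begin{dfn}
Let $D$ be a chord diagram with chords $1,\dots,m$. We think of $x\in\R^m$ as a weight on each chord, and put $\|x\|=\sum_j|x_j|$. Let $D[j_1,\dots,j_d]$ be the diagram in which each chord is replaced by as many adjacent parallel copies as it has occurrences in the list $j_1,\dots,j_d$. For a function $w$ on chord diagrams of order $d$, define
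$$P_w(D,x)=\frac1{d!}\sum_{j_1,\dots,j_d=1}^m w(D[j_1,\dots,j_d])\,x_{j_1}\cdots x_{j_d}.$$
Let $P=(P_{w_1},\dots,P_{w_r})$. We define $B\subseteq\R^r$ to be the closure of the set of all $P(D,x)$ with $\|x\|\le1$, and we put
$$N(y)=\inf\{\lambda\ge0: y\in\delta_\lambda B\}.$$
\end{dfn}

Only the weight systems $w_i$ enter this definition. We have $P(D,\lambda x)=\delta_\lambda P(D,x)$ and $|P_{w_i}(D,x)|\le C\|x\|^{d_i}$. It follows that $B$ is compact, that $\delta_\lambda B=\{N\le\lambda\}$, and that $N(\delta_\lambda y)=\lambda N(y)$ for $\lambda>0$.

For a set $S$ of chords, let $D_S$ be the subdiagram they form. If $\e\in\{\pm1\}^m$, let $\e_S=\prod_{j\in S}\e_j$. Discarding the lists with a repeated entry gives
\begin{equation}\label{distinct}
P_w(D,\e)=\sum_{|S|=d}\e_S\,w(D_S)+O(m^{d-1}).
\end{equation}

Here is our main theorem.

\begin{thm}\label{main}
The function $N$ is subadditive, and $C^{-1}h\le N\le Ch$. Put $\theta=1-\frac1{6n}$. For every knot $K$, writing $\lambda=N(u(K))$, we have
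$$\Cr_n(K)=2\lambda+O(1+\lambda^\theta),\qquad A_n(K)=\lambda+O(1+\lambda^\theta).$$
\end{thm}

The proof is given in Section \ref{proof}. We first draw two consequences.

\begin{crl}\label{range}
Let $X_c$ be the set of vectors $u(K)$ with $\Cr(K)\le c$. There is a constant $C$ such that, for all large $c$,
$$\Z^r\cap\delta_{c/2-Cc^\theta}B\ \subseteq\ X_c\ \subseteq\ \Z^r\cap\delta_{c/2+Cc^\theta}B.$$
In particular, $\delta_{2/c}X_c$ converges to $B$ in the Hausdorff metric.
\end{crl}

\begin{proof}
By Theorem \ref{main}, a class with $\Cr_n\le c$ has $N\le c/2+Cc^\theta$, and a class with $N\le c/2-Cc^\theta$ has $\Cr_n\le c$. Since $u$ is onto, this gives the inclusions. The theorem also gives $|N(y)-N(y')|\le Ch(y-y')$, so rounding a point to the lattice changes $N$ by $O(1)$. The convergence follows.
\end{proof}

\begin{crl}\label{count}
Let $Q=d_1+\dots+d_r$. The number of $n$-equivalence classes of knots with at most $c$ crossings is
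$$|T|\,\vol(B)\,(c/2)^Q\left(1+O\big(c^{-1/(6n)}\big)\right),$$
and $\vol(B)>0$.
\end{crl}

\begin{proof}
Since $N\le Ch$, the set $B$ contains a neighborhood of the origin. Since $N$ varies by $O(1)$ on a unit cube, the number of lattice points in $\delta_\lambda B$ is $(\lambda+O(1))^Q\vol(B)$. There are $|T|$ classes over each lattice point, and the first sentence of the previous proof applies to all of them.
\end{proof}

By Kontsevich's theorem \cite{CDM}, the number of indices with $d_i=d$ is the dimension $p_d$ of the primitive part of the algebra of chord diagrams in degree $d$. So the exponent is $Q=\sum_{d=2}^n d\,p_d$.

\section{Some Examples}

Let $n=2$. Then $u=v_2$ is the Casson invariant. Writing $i\sim j$ when two chords cross, and summing over unordered pairs, we have
$$P(D,x)=\sum_{i\sim j}x_ix_j.$$
If the positive weights sum to $p$ and the negative ones to $-q$, this lies between $-pq$ and $(p+q)^2/2$. Two crossing chords of opposite weights attain the lower bound, and many mutually crossing chords of equal weight approach the upper bound. Hence $B=[-1/4,1/2]$. The least crossing number of a knot with $v_2=y$ is asymptotic to $\sqrt{8y}$ as $y\to+\infty$, and to $4\sqrt{-y}$ as $y\to-\infty$.

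Let $n=3$. We may take $u=(v_2,v_3)$, where $v_3$ is $\pm1$ on the two trefoils. The second coordinate of $P$ is
$$\frac12\sum_{i\sim j}x_ix_j(x_i+x_j)+\sum_{\text{paths}}x_ix_jx_k+2\sum_{\text{triangles}}x_ix_jx_k,$$
where the last two sums run over the triples of chords with exactly two and exactly three crossing pairs. Here $B$ is the limit of Willerton's fish. The number of pairs $(v_2,v_3)$ taken by knots with at most $c$ crossings is asymptotic to $\vol(B)c^5/32$.

Finally, let $n$ be arbitrary and let $u(K)\ne0$. Let $d$ be the least $d_i$ with $u_i(K)\neq0$, and let $y$ be obtained from $u(K)$ by setting the coordinates with $d_i>d$ to zero. Then $\delta_{t^{-1/d}}(t\,u(K))\to y$ as $t\to\infty$. So the connected sum of $t$ copies of $K$ has $\Cr_n$ asymptotic to $2N(y)\,t^{1/d}$.

\section{Finite Type Invariants of Large Diagrams}

In this section $V$ is a real valued invariant of order at most $d$, where $d\ge1$, and $w$ is its symbol on chord diagrams of order $d$. We do not assume that $V$ is additive. For signed chord diagrams, the leading term of $V$ can be read off from the subdiagram formula of \cite[Section 4]{Hug}.

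\begin{lem}\label{signed}
If $D$ is a signed chord diagram of order $m\geq1$, then $V(\Gamma(D))=P_w(D,\e)+O(m^{d-1})$.
\end{lem}

\begin{proof}
By inclusion and exclusion, $V(\Gamma(D))=\sum_{H\subseteq D}C_V(H)$, where
$$C_V(H)=\sum_{H'\subseteq H}(-1)^{\ord H-\ord H'}V(\Gamma(H')).$$
The number $C_V(H)$ is the product of the signs of $H$ times the value of $V$ on a singular knot with chord diagram $H$. So the terms of order greater than $d$ vanish, and those of order $d$ form the sum in (\ref{distinct}). There are $O(m^{d-1})$ other terms, and they take finitely many values.
\end{proof}

For ordinary knot diagrams this argument is not available, since deleting a crossing does not leave a knot diagram. Nevertheless, the same formula holds, with each crossing counting as half a chord.

\begin{thm}\label{formula}
Suppose that $K$ has a diagram with $c\ge1$ crossings. Let $D$ be the chord diagram of these crossings and let $\e$ be their signs. Then
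$$V(K)=2^{-d}\sum_{|S|=d}\e_S\,w(D_S)+O\big(c^{d-1/2}\big).$$
\end{thm}

The error term will be a sum of averages of $V$ over crossing changes, so we begin by studying such averages.

\begin{dfn}
A shadow is a generic oriented closed curve $G$ in the oriented sphere, some of whose double points are marked. Choosing a sign for each unmarked double point turns it into a crossing, and so produces a singular knot. We write $\langle G\rangle$ for the average of $V$ over all such choices.
\end{dfn}

\begin{lem}[Bar-Natan]\label{crude}
If a singular knot with $j$ double points comes from a shadow with at most $M$ double points in all, where $M\geq 1$, then $V$ is $O(M^{d-j})$ on it.
\end{lem}

\begin{proof}
We may assume that $V$ is integer valued. Goussarov's theorem \cite[Theorem 3.A]{GPV} expresses $V$ as the sum of a fixed function over all subdiagrams of the based Gauss diagram with at most $d$ arrows. In the alternating sum over the resolutions of $j$ double points, the subdiagrams which miss one of these $j$ arrows cancel. There remain $O(M^{d-j})$ bounded terms, and none if $j>d$.
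\end{proof}

\begin{dfn}
A detour replaces an arc $\alpha$ of a shadow, which contains no marked point and does not end at a double point, by any generic arc $\alpha'$ with the same endpoints. If $a$ double points of the old shadow lie on $\alpha$, and $a'$ double points of the new shadow lie on $\alpha'$, the cost of the detour is $a^2+a'^2$.
\end{dfn}

The cost does not depend on how much of the shadow lies between the two arcs.

\begin{lem}\label{detour}
Suppose that $G$ and $G'$ have $j$ marked points and at most $M$ double points, and that they differ by a detour of cost $\kappa$. Then $\langle G\rangle-\langle G'\rangle=O(\kappa M^{d-j-2})$.
\end{lem}

\begin{proof}
The double points of $G$ away from $\alpha$ are the same as those of $G'$ away from $\alpha'$. Fix signs at the unmarked ones. Then $V$ is a function $f$ of the $a$ signs on $\alpha$, which we extend to a multilinear polynomial on $[-1,1]^a$. Its average over the signs is $f(0)$. Each mixed second derivative of $f$ is one quarter of an average of values of $V$ on singular knots with $j+2$ double points. By Lemma \ref{crude}, it is $O(M^{d-j-2})$.

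Let $x$ be the choice of signs for which $\alpha$ is descending and passes over the rest of the curve. For the choice $-x$, it is ascending and passes under the rest of the curve. Taylor's theorem for $t\mapsto f(tx)$ gives
$$f(0)=\tfrac12\big(f(x)+f(-x)\big)+O(a^2M^{d-j-2}).$$
Define $f'$ and $x'$ in the same way for $G'$. With the choices $x$ and $x'$, the arcs $\alpha$ and $\alpha'$ become unknotted arcs with the same endpoints in a ball above the rest of the diagram. They are isotopic in that ball, so $f(x)=f'(x')$. Using a ball below the diagram, we get $f(-x)=f'(-x')$. Hence $f(0)-f'(0)=O(\kappa M^{d-j-2})$. Now average over the signs which we fixed.
\end{proof}

In the next lemma, the idea of simplifying a region of small depth and short boundary is taken from Chang and Erickson \cite{CE}. They used it to untangle a plane curve with $O(M^{3/2})$ homotopy moves. We need to preserve the marked points and to control the size of the intermediate curves.

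\begin{lem}\label{untangle}
Let $G$ be a shadow with $M\geq1$ double points, at most $d$ of them marked. Then $G$ can be changed into a shadow with fewer than $24d^2$ double points by detours of total cost $O(M^{3/2})$, in such a way that every intermediate shadow has $O(M)$ double points.
\end{lem}

\begin{proof}
Suppose that $M\ge24d^2$. We will find a number $1\le m\le M$ and a sequence of detours of total cost $O(m^{3/2})$ which lowers the number of double points by at least $m/2$, and never raises it by more than $O(m)$. Repeating this proves the lemma, because the values of $m$ sum to at most $2M$.

\medskip
\noindent Step 1. We choose a region.

Fix a face of $G$. The depth of a face is the least number of edges crossed on the way to it from the fixed face. The level of a double point is the least depth of a face incident to it. Let $n_i$ be the number of double points of level $i$, and put $m_i=n_0+\dots+n_i$. Let $R_i$ be a thin regular neighborhood of the union of the closed faces of depth at most $i$. This connected surface contains exactly $m_i$ double points. Any two of its points are joined by a path in $R_i$ which crosses $G$ at most $2i+4$ times.

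At a double point of level less than $i$, all four half-edges border faces of depth at most $i$. At a double point of level $i$, at least two do. So $G$ meets $\partial R_i$ in at most $2n_i$ points. In particular, $n_i=0$ implies $G\subseteq R_i$ and $m_i=M$.

Let $i$ be the least index with $6(n_i+2d)^2\le m_i$. Such an index exists, since the inequality holds whenever $n_i=0$. For $k<i$ we have $n_k\ge1$ and $(2d+1)n_k\ge n_k+2d>\sqrt{m_k/6}$. Taking $m_{-1}=0$, we obtain
$$\sqrt{m_k}-\sqrt{m_{k-1}}\ \ge\ \frac{n_k}{2\sqrt{m_k}}\ \ge\ \frac1{2\sqrt6\,(2d+1)}.$$
Summing over $k$ gives $i=O(\sqrt{m_i})$. Put $R=R_i$, $m=m_i$, $\sigma=n_i+2d$ and $\rho=2i+4$. Then
$$6\sigma^2\le m,\qquad \rho=O(\sqrt m).$$

\medskip
\noindent Step 2. We choose replacement arcs.

Choose a nonempty set $J$ of at most $d$ double points in $R$ which contains all the marked points in $R$. By an edge we now mean a component of $G\cap R$ with its double points removed. Choose an interior point on each edge, and call it a station. An arc of $G\cap R$ between consecutive stations will be called a step. Each step passes once through a double point, so there are $2m$ steps. Set aside the steps through $J$. The remaining steps join up into at most $\sigma$ arcs, which we call strands.

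For each strand, join its first station to each of its later stations by a generic arc in $R$. We call these arcs shortcuts. Choose each shortcut to cross $G$ as few times as possible. Subject to this, minimize the total number of crossings and self-crossings in the family of shortcuts. Then the following hold.
\begin{itemize}
\item[1)] Each shortcut is simple and crosses $G$ at most $\rho$ times.
\item[2)] Each shortcut crosses each edge at most once. Otherwise, running alongside the edge would save a crossing with $G$.
\item[3)] Two shortcuts cross at most once. Otherwise, their subarcs between two common points cross $G$ equally often, by minimality. Exchanging these subarcs then lowers the number of crossings in the family.
\end{itemize}
Call a shortcut final if it joins the two ends of its strand.

\medskip
\noindent Step 3. We make the detours.

Give each step a weight, equal to one plus the number of times it is crossed by final shortcuts. Each weight is at most $1+2\sigma$, and the total weight is at most $2m+\sigma\rho=O(m)$. Divide each strand into blocks of consecutive steps, so that every block has weight at most $\sqrt m+1+2\sigma$ and every block except the last has weight at least $\sqrt m$. There are $O(\sqrt m)$ blocks in all.

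We treat the strands one at a time. Replace the first block by the shortcut to its end. Then replace that shortcut, together with the second block, by the shortcut to the end of the second block, and so on. At every moment the curve consists of parts of $G$, some final shortcuts, and at most one other shortcut. So each arc which we remove or insert carries $O(\sqrt m)$ double points, and the curve has at most $M+O(m)$ double points. There are $O(\sqrt m)$ detours, each of cost $O(m)$.

At the end, the curve in $R$ consists of the final shortcuts, the steps through $J$, and the stubs from the outermost stations to $\partial R$. These steps and stubs lie on at most $4d+2n_i=2\sigma$ edges. The number of double points in $R$ is therefore at most
$$d+\binom\sigma2+2\sigma^2\ \le\ 3\sigma^2\ \le\ m/2.$$
Nothing has changed outside $R$, so the number of double points has dropped by at least $m/2$.
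\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Let $G$ be the curve underlying the diagram, and let $G_S$ be this curve with the set $S$ of double points marked. Regard $V$ as a multilinear polynomial $f$ in the $c$ crossing signs. By the Vassiliev skein relation, the derivative of $f$ at $0$ with respect to the variables in $S$ is $2^{-|S|}\langle G_S\rangle$. Thus
$$V(K)=\sum_S2^{-|S|}\,\e_S\,\langle G_S\rangle.$$
We have $\langle G_S\rangle=0$ for $|S|>d$, and $\langle G_S\rangle=w(D_S)$ for $|S|=d$.

Now let $|S|=j<d$. Lemma \ref{untangle} changes $G_S$ into a shadow of bounded size, whose average is $O(1)$. By Lemma \ref{detour},
$$\langle G_S\rangle=O(1)+O(c^{3/2}c^{d-j-2})=O(c^{d-j-1/2}).$$
There are at most $c^j$ sets of size $j$, so these terms contribute $O(c^{d-1/2})$.
\end{proof}

\section{The Proof of Theorem \ref{main}}\label{proof}

Combining Theorem \ref{formula} with (\ref{distinct}), we see that a knot diagram with $c\geq1$ crossings satisfies
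\begin{equation}\label{half}
u_i(K)=P_{w_i}(D,\e/2)+O(c^{d_i-1/2}),\qquad \|\e/2\|=c/2.
\end{equation}

We first prove the assertions about $N$. The use of commutators of large powers, like the idea of a homogeneous norm, comes from the study of growth in nilpotent groups \cite{Pan}.

\begin{lem}\label{norm}
We have $N(y+y')\le N(y)+N(y')$ and $C^{-1}h\le N\le Ch$.
\end{lem}

\begin{proof}
Since $u_i$ is additive, its symbol vanishes on the connected sum of two nonempty chord diagrams. Hence $P(D\#D',(x,x'))=P(D,x)+P(D',x')$. This gives $\delta_aB+\delta_bB\subseteq\delta_{a+b}B$, which is subadditivity. The inequality $h\le CN$ holds because $B$ is bounded.

Next we show that $N$ is finite everywhere. Fix $i$, put $d=d_i$, and let $e_i$ be the $i$th standard basis vector. A knot with $u=e_i$ has finite order in $\G_{d-1}$. So some multiple $K$ of it is $(d-1)$-equivalent to the unknot, and has $u(K)=te_i$ with $t>0$.

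Stanford \cite[Theorem 0.2]{Sta} proved that two knots are $(d-1)$-equivalent if and only if they are the closures of braids $b$ and $pb$, where $p$ lies in the $d$th term $\gamma_d$ of the lower central series of the pure braid group. We apply this so that $b$ closes to the unknot and $pb$ closes to $K$.

For a pure braid $g$, let $\phi_j(g)$ be the value of $u_j$ on the closure of $gb$. Let $I$ be the augmentation ideal of the pure braid group. Every pure braid can be undone by crossing changes, so the linear extension of $\phi_j$ vanishes on $I^{d_j+1}$. Also, $\phi_j(1)=0$, and $g-1\in I^k$ whenever $g\in\gamma_k$. It follows that $\phi_j$ vanishes on $\gamma_d$ if $d_j<d$. If $d_j=d$, the identity $gg'-g-g'+1=(g-1)(g'-1)$ shows that $\phi_j$ induces a homomorphism $\gamma_d/\gamma_{d+1}\to\Z$.

Modulo $\gamma_{d+1}$, write $p$ as a product of iterated commutators $[g_1,\dots,g_d]$. For a positive integer $\ell$, let $p_\ell$ be the same product with each $g_k$ replaced by $g_k^\ell$. These commutators are multilinear modulo $\gamma_{d+1}$, so $p_\ell\equiv p^{\ell^d}$. The closures $K_\ell^\pm$ of $p_\ell^{\pm1}b$ have $O(\ell)$ crossings. By (\ref{half}), the vectors $\delta_{1/\ell}u(K_\ell^\pm)$ lie within $O(\ell^{-1/2})$ of a fixed compact set $\delta_CB$.

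Taking limit points, we find vectors $z^\pm$ with $N(z^\pm)<\infty$ which agree with $\pm te_i$ in all the coordinates $j$ with $d_j\le d$. We have such vectors for every $i$. By correcting the coordinates in order of increasing $d_i$, we can write any element of $\R^r$ as a sum of dilates of these vectors. So $N$ is finite. Finally,
$$N(y)\le\sum_i|y_i|^{1/d_i}\max\big(N(e_i),N(-e_i)\big)\le Ch(y).$$
\end{proof}

The next lemma is an adaptation of the sampling argument for dense graph limits \cite{LS}.

\begin{lem}\label{sample}
For every $z\in B$ and $m\ge n$, there is a signed chord diagram $E$ of order $m$ with $P(E,\e/m)=z+O(m^{-1/2})$.
\end{lem}

\begin{proof}
Choose $(D,x)$ with $\|x\|\le1$ and $|P(D,x)-z|\le m^{-1/2}$. Symbols vanish on diagrams with an isolated chord, so by adding such a chord we may assume that $\|x\|=1$. Choose chords $j_1,\dots,j_m$ independently, taking $j$ with probability $|x_j|$. Let $E=D[j_1,\dots,j_m]$, and give the $k$th chosen chord the sign of $x_{j_k}$. For each $i$, consider
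$$U_i=\binom m{d_i}^{-1}\sum_{|S|=d_i}\e_S\,w_i(E_S).$$
Each summand is bounded and has mean $d_i!\,P_{w_i}(D,x)$. The summands for disjoint subsets of $\{1,\dots,m\}$ are independent, so $U_i$ has variance $O(1/m)$. Hence for some outcome, every $U_i$ is within $O(m^{-1/2})$ of its mean. Now apply (\ref{distinct}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{norm} gives the first sentence of the theorem.

\medskip
\noindent Step 1. The lower bounds.

Suppose that some knot $n$-equivalent to $K$ has a diagram with $c\geq1$ crossings. By (\ref{half}), $u(K)$ differs from a point of $\delta_{c/2}B$ by a vector on which $h$ is $O(c^{1-1/(2n)})$. By Lemma \ref{norm},
$$\lambda\le c/2+O(c^{1-1/(2n)}).$$
So either $c\ge2\lambda$, or $c\ge2\lambda-O(\lambda^\theta)$. In the same way, Lemma \ref{signed} shows that a signed chord diagram of order $m\geq1$ in the class of $K$ satisfies $\lambda\le m+O(m^{1-1/n})$. This gives $m\ge\lambda-O(\lambda^\theta)$.

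\medskip
\noindent Step 2. An approximate representative.

Let $y\in\R^r$, and suppose that $\mu=N(y)$ is large. Put $m=\lceil\mu^{1/3}\rceil$ and $\ell=\lfloor\mu/m\rfloor$. Let $E$ be given by Lemma \ref{sample} for $z=\delta_{1/\mu}y$, and let $F=E^\ell$. Directly from the definition of $P$,
$$P(F,\e)=P(E,\ell\e)=\delta_{m\ell}P(E,\e/m).$$
Since $m\ell=\mu(1+O(\mu^{-2/3}))$, Lemma \ref{signed} gives $u_i(\Gamma(F))=y_i+O(\mu^{d_i-1/6})$. Using (\ref{twist}) and Lemma \ref{norm}, we conclude that
\begin{equation}\label{approx}
\ord F\le\mu,\qquad \Cr(\Gamma(F))\le2\mu+O(\mu^{2/3}),\qquad N\big(y-u(\Gamma(F))\big)\le C\mu^\theta.
\end{equation}

\medskip
\noindent Step 3. An exact representative.

Fix a constant $\mu_*$ such that, for $\mu\ge\mu_*$, Step 2 applies and $C\mu^\theta\le\mu/2$. Start with $y_0=u(K)$. As long as $N(y_k)\ge\mu_*$, apply Step 2 to $y_k$ to obtain $F_k$, and put $y_{k+1}=y_k-u(\Gamma(F_k))$. Each step at least halves $N$, so the process stops at some $y_s$. By (\ref{approx}),
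$$\sum_{k=1}^{s}N(y_k)=O(\lambda^\theta).$$

The element $[K]-\sum_{k<s}[\Gamma(F_k)]$ of $\G_n$ maps to $y_s$, and $N(y_s)<\mu_*$. Since $h\le CN$ and $T$ is finite, this element belongs to a finite set which does not depend on $K$. It is therefore realized by a signed chord diagram $F_s$ of bounded order.

The realization of $F_0\#\cdots\#F_s$ is $n$-equivalent to $K$. By (\ref{approx}), this diagram has order at most $\lambda+O(1+\lambda^\theta)$, and its realization has crossing number at most $2\lambda+O(1+\lambda^\theta)$.
\end{proof}

\section{Stick Number and Ropelength}

The representatives constructed above consist of long twist regions, which is a wasteful use of sticks and of rope. In this section we obtain the same invariants by linking thick bundles of strands.

\begin{dfn}
The stick number of a knot is the least number of edges in a polygon which represents it. Its ropelength is the infimum of the lengths of its representatives with an embedded normal tube of radius one. We write $\st_n(K)$ and $\rop_n(K)$ for the infima of these quantities over the $n$-equivalence class of $K$.
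\end{dfn}

We use the following facts. A knot with $s$ sticks has at most $\binom s2$ crossings, and a knot of ropelength $L$ has $O(L^{4/3})$ crossings \cite{BS}. Stick number is subadditive under connected sum \cite{ABGW}. Ropelength is within a constant factor of the least length of a representative in the cubic lattice \cite{DEJ}. By concatenating lattice polygons, the ropelength of a connected sum of any number of knots is at most a universal constant times the sum of their ropelengths.

We write $a\asymp b$ when $a/b$ is bounded above and below by positive constants.

\begin{thm}\label{rope}
For every knot $K$, writing $\lambda=N(u(K))$, we have
$$\st_n(K)\asymp(1+\lambda)^{1/2},\qquad \rop_n(K)\asymp(1+\lambda)^{3/4}.$$
Both upper bounds are achieved by a single knot in the class of $K$.
\end{thm}

Bundles like those in the next lemma were used in \cite{CKS} to show that the exponent $4/3$ is sharp for the crossing number.

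\begin{lem}\label{bundle}
Let $E$ be a signed chord diagram of order $m\geq1$. There are knots $L_k$, for $k\geq 2$, with $O(k^2)$ sticks and ropelength $O(k^3)$, where the constants depend on $E$, which have the following property. For every real valued invariant $V$ of order at most $d$, with symbol $w$,
$$\limsup_{k\to\infty}\left|k^{-4d}V(L_k)-P_w(E,\e)\right|\le Cm^{d-1},$$
where $C$ depends only on $V$ and $d$.
\end{lem}

\begin{proof}
In this proof the constants in $O(\cdot)$ may depend on $E$. Number the endpoints of $E$ in cyclic order, and place unit squares $Q_1,\dots,Q_{2m}$ side by side along the $x$-axis in the $xy$-plane. Choose a piecewise linear motion of the squares by translations, which keeps their interiors disjoint and returns each square to its place. We require the linking number of $Q_a$ and $Q_b$ to be the sign of the chord $\{a,b\}$ if there is such a chord, and zero otherwise. To find this motion, spread the squares apart, perform a pure braid with these linking numbers, and bring them back.

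Use time as the $z$-coordinate, and enlarge the picture by a factor of $k$. Each square now contains $k^2$ unit cells, whose centers form a grid with $2mk$ columns and $k$ rows. The trajectories of the centers are $2mk^2$ polygonal arcs, which we call strands.

The grid has a cycle through all of its points. This cycle runs through rows $2,\dots,k$ one column at a time, from left to right and alternately up and down, and returns along row $1$. On top of the strands, add a layer of height one in which every point moves straight to its successor on this cycle. Close the resulting braid by nested rectangular arcs, with unit spacing, in the planes of the rows. The result is a knot $L_k$ which traverses the strands in the order of the cycle. Apart from row $1$, the strands of $Q_1$ come first, then those of $Q_2$, and so on.

This polygon has $O(k^2)$ edges and length $O(k^3)$. Its edge lengths, its angles, and the distances between its nonadjacent edges are bounded below independently of $k$. Rounding the corners shows that its ropelength is $O(k^3)$.

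Project in a generic direction very close to the $y$-axis. The diagram has $O(k^4)$ crossings. Call a crossing principal if it is between strands of two different squares. Every other crossing is between arcs whose columns are a bounded distance apart, so there are $O(k^3)$ of them. A strand of $Q_a$ and a strand of $Q_b$ cross $O(1)$ times, and the signs of these crossings sum to twice the linking number of the squares.

Now apply Theorem \ref{formula}. At the price of an error $O(k^{4d-1})$, we may keep only the sets of $d$ principal crossings which lie on $2d$ distinct strands, none of them in row $1$. The chord diagram of such a set depends only on its $d$ pairs of strands. Summing over the crossings within each pair cancels the factor $2^{-d}$. What remains is a sum over sets of $d$ disjoint pairs of strands, each pair lying over a chord of $E$. The summand is the value of $w$ on the diagram of these pairs, times the product of the signs of the chords.

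The sets whose pairs lie over $d$ distinct chords contribute
$$(k^2-k)^{2d}\sum_{|S|=d}\e_S\,w(E_S).$$
There are at most $\binom d2m^{d-1}k^{4d}$ other sets, and each contributes at most $\max|w|$ in absolute value. The lemma now follows from (\ref{distinct}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rope}]
The lower bounds follow from Theorem \ref{main} and the two bounds on crossing number quoted above.

For the upper bounds, let $m$ be a large constant. Suppose that $y\in\R^r$ and that $\mu=N(y)$ is large. Apply Lemma \ref{sample} to $z=\delta_{1/\mu}y$, and let $E$ be the resulting diagram. There are only finitely many possibilities for $E$. Let $L_k$ be given by Lemma \ref{bundle}, with $k=\lfloor(\mu/m)^{1/4}\rfloor$. Then
$$\left|\delta_{1/\mu}u(L_k)-z\right|\le Cm^{-1/2}+o(1),$$
where $C$ does not depend on $m$, and the last term tends to zero uniformly in $y$ as $\mu\to\infty$. By Lemma \ref{norm}, we can fix $m$ and then $\mu_*$ so that
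$$N(y-u(L_k))\le\mu/2\qquad\text{whenever }\mu\ge\mu_*.$$
The knot $L_k$ has $O(\mu^{1/2})$ sticks and ropelength $O(\mu^{3/4})$.

Iterate this as in Step 3 of the proof of Theorem \ref{main}. We express the class of $K$ as a connected sum of such knots, with $\mu$ at least halving each time, together with one knot from a fixed finite list. Summing the two geometric series proves the theorem.
\end{proof}

\begin{crl}
Let $V$ be a real valued invariant of order exactly $d\ge2$. For large $s$ and $L$, the maximum of $|V|$ is $\asymp s^{2d}$ on knots with at most $s$ sticks, and $\asymp L^{4d/3}$ on knots of ropelength at most $L$.
\end{crl}

\begin{proof}
The upper bounds follow from Lemma \ref{crude} and the bounds on crossing number. For the lower bounds, choose $D$ of order $d$ with $w(D)\ne0$. The coefficient of $x_1\cdots x_d$ in $P_w(D,x)$ is $w(D)$, so $P_w(D,x)\ne0$ for some integer vector $x$. Let $E$ have $\ell|x_j|$ parallel copies of each chord $j$, with the sign of $x_j$. Then $E$ has order $m=\ell\|x\|$, and $P_w(E,\e)=\ell^dP_w(D,x)$. For a large fixed $\ell$, this exceeds the error $Cm^{d-1}$ of Lemma \ref{bundle} in absolute value. Hence $|V(L_k)|\asymp k^{4d}$ for large $k$.
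\end{proof}

Unlike Theorem \ref{main}, Theorem \ref{rope} does not identify a leading term. We expect that there is one.

\begin{cnj}
There is a continuous function $R:\R^r\to\R$, with $R(\delta_\lambda y)=\lambda^{3/4}R(y)$, such that $\rop_n(K)=(1+o(1))R(u(K))$ as $u(K)\to\infty$.
\end{cnj}

\end{document}
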